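# The sharp projected log-Sobolev inequality and the convergence rate of projected Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp logarithmic Sobolev inequality on the set of couplings of an arbitrary measure with a $\kappa$-strongly log-concave measure. For quadratic, barycentric and martingale-penalty costs, it shows that the projected McKean–Vlasov dynamics of Sauldubois and Zhang converge at the optimal rate $e^{-2\kappa\varepsilon t}$, for every regularization $\varepsilon>0$ and in every dimension. Perturbative versions cover non-log-concave marginals and more general convex weak costs. This answers the small-$\varepsilon$ problem of Conforti, Lacker and Pal. At zero temperature the inequality becomes a Pólya–Szegő principle for Brenier maps, which contains the Gaussian multi-bubble inequality of Milman and Neeman.

## 1. Introduction

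### 1.1 The problem and previous results

Let $(\mathcal X,\mu)$ be a Polish probability space and $\nu=e^{-V}dy$ a probability measure on $\mathbb R^d$. Entropic weak optimal transport minimizes
$$J_\varepsilon(\pi)=\int \mathcal C(x,\pi_x)\,\mu(dx)+\varepsilon H(\pi\,|\,\mu\otimes\nu)$$
over couplings $\pi=\mu(dx)\pi_x(dy)\in\Pi(\mu,\nu)$. Write $J_\varepsilon^*$ for the infimum and $\pi^*$ for the minimizer.

With $\hat c=\nabla_y\delta_m\mathcal C$, Sauldubois and Zhang [SZ] introduced the marginal-preserving dynamics
$$dY_t=-\Big(\hat c(X,Y_t,(\pi_t)_X)-\mathbb E\big[\hat c(X,Y_t,(\pi_t)_X)\,\big|\,Y_t\big]+\varepsilon\nabla V(Y_t)\Big)dt+\sqrt{2\varepsilon}\,dB_t, \tag{1.1}$$
where $\pi_t=\mathrm{Law}(X,Y_t)$. They build on the projected Langevin dynamics of Conforti, Lacker and Pal [CLP]. For quadratic cost and $\mu=e^{-U}dx$, these read
$$\begin{aligned}dX_t&=\big(Y_t-\mathbb E[Y_t|X_t]-\varepsilon\nabla U(X_t)\big)dt+\sqrt{2\varepsilon}\,dW_t,\\ dY_t&=\big(X_t-\mathbb E[X_t|Y_t]-\varepsilon\nabla V(Y_t)\big)dt+\sqrt{2\varepsilon}\,dB_t.\end{aligned}\tag{1.2}$$

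The central question is how fast these dynamics converge when $\varepsilon$ is small. The following was known.

* [SZ] prove convergence of (1.1) from $\pi_0=\mu\otimes\nu$, without a rate. They note that the results of [CLP] carry over for quadratic cost, and leave rates for general costs open.
* [CLP] prove a projected log-Sobolev inequality, and exponential convergence of (1.2), when *both* marginals are strongly or asymptotically log-concave and $\varepsilon$ *exceeds a threshold*. They reach all $\varepsilon>0$ only for two Gaussian marginals. Their Open Problem 2 asks for the rate below the threshold.
* Feng, Sauldubois and Zhang [FSZ] prove exponential convergence of the two-sided dynamics for every $\varepsilon$ on *compact tori*, for classical costs. Their rate depends on the tori, the cost, both marginals and $\varepsilon$.

### 1.2 The inequality

Write $\nu\in\mathcal S(\kappa,\omega)$, with $\kappa>0$ and $\omega\ge0$, if $0\le V-V_0\le\omega$ for some $V_0:\mathbb R^d\to\mathbb R$ such that $V_0-\frac\kappa2|y|^2$ is convex. The case $\omega=0$ is strong log-concavity. These classes contain all the asymptotically log-concave marginals of [CLP] (Lemma 7.1).

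A measurable cost $c$ is *$L$-admissible* if
$$c(x,y)=-\xi(x)\cdot y+b(x,y),$$
where $\xi\in L^2(\mu;\mathbb R^d)$, $b(x,\cdot)\in C^1$, $b(x,0)=0$ and $|\nabla_yb|\le L$.

A coupling $\pi=f\,\mu\otimes\nu$ has *finite Fisher information* if $f(x,\cdot)\in W^{1,1}_{\rm loc}$ for $\mu$-a.e. $x$ and the score $s=\nabla_yf/f$ lies in $L^2(\pi)$. Differentiating $\int f\,d\mu=1$ then gives $\mathbb E_\pi[s|Y]=0$. Set
$$F_c(\pi)=\int c\,d\pi+H(\pi|\mu\otimes\nu),\qquad D_c(\pi)=\mathbb E_\pi\big[\operatorname{Var}(s+\nabla_yc\mid Y)\big].$$
The variance of a vector means the trace of its covariance, and $D_c=\infty$ if the Fisher information is infinite. Finally, let
$$K(0)=\kappa e^{-\omega},\qquad K(L)=\tfrac{\kappa}{3}\,e^{-\omega-8L^2/\kappa}\quad(L>0).$$

**Theorem 1 (projected log-Sobolev inequality).** *Let $\nu\in\mathcal S(\kappa,\omega)$, let $\mu$ be arbitrary, and let $c$ be $L$-admissible. Then*
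$$F_c(\pi)-\inf_{\Pi(\mu,\nu)}F_c\ \le\ \frac{D_c(\pi)}{2K(L)}\qquad\text{for all }\pi\in\Pi(\mu,\nu).\tag{1.3}$$
*For $\omega=L=0$, the constant $1/(2\kappa)$ is optimal.*

The constant does not depend on $\xi$. The quadratic cost corresponds to $\xi(x)=x/\varepsilon$, so no threshold on $\varepsilon$ appears.

### 1.3 Convergence rates

For (1.1), assume that $\mu$ has a second moment and that $\nu\in\mathcal S(\kappa,\omega)$. Assume also that $V\in C^2$, that $\nabla^2V$ is bounded below, and that $\nabla V\in L^2(\nu)$.

Let $\mathcal C:\mathcal X\times\mathcal P_2(\mathbb R^d)\to\mathbb R$ be measurable, with $\mathcal C(\cdot,\nu)\in L^1(\mu)$. We require a measurable function $c(x,y,\rho)$, of class $C^1$ in $y$, such that with $\hat c=\nabla_yc$:

* **(W1)** $\mathcal C(x,\rho')\ge\mathcal C(x,\rho)+\int c(x,y,\rho)\,(\rho'-\rho)(dy)$;
* **(W2)** $|\hat c(x,y,\rho)-\hat c(x',y,\rho')|\le L_0\big(d_{\mathcal X}(x,x')+W_1(\rho,\rho')\big)$ for some $L_0$;
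* **(W3)** $|\hat c(x,y,\rho)-\hat c(x,0,\rho)|\le L$.

(W1) and (W2) are the convexity and Lipschitz assumptions of [SZ]. (W3) is additional. It holds with $L=0$ for all costs $\vartheta(x,\int y\,d\rho)$, including barycentric costs and the martingale penalty $\frac\lambda2|x-\int y\,d\rho|^2$. The quadratic cost also reduces to this form, because terms $\int g(y)\,d\rho$ cancel in (1.1) and are constant on $\Pi(\mu,\nu)$.

We consider any weak solution of (1.1) with $\pi_t\in\Pi(\mu,\nu)$ and $H(\pi_0|\mu\otimes\nu)<\infty$. Existence and uniqueness are treated in [SZ], under the standing assumptions of that paper.

**Theorem 2 (rates for every $\varepsilon>0$).**

**(a)** *Under these assumptions,*
$$\varepsilon H(\pi_t|\pi^*)\le J_\varepsilon(\pi_t)-J_\varepsilon^*\le e^{-2\varepsilon K(L/\varepsilon)t}\big(J_\varepsilon(\pi_0)-J_\varepsilon^*\big).$$
*The convergence is also exponential in adapted Wasserstein distance. For $\omega=L=0$ the rate is $2\kappa\varepsilon$, whatever $d$, $\mu$ and $L_0$ are.*

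**(b)** *Under the hypotheses of [CLP, Theorem 1.1], the law $\pi_t$ of (1.2), started from a coupling, satisfies*
$$H(\pi_t|\pi^*)\le e^{-2\varepsilon(K_\mu+K_\nu)t}H(\pi_0|\pi^*).$$
*Here $K_\nu=\kappa e^{-\omega}$ if $\nu\in\mathcal S(\kappa,\omega)$, and $K_\nu=0$ if no such assumption is made. The constant $K_\mu$ is defined in the same way.*

**(c)** *The rates $2\kappa\varepsilon$ in (a) and $2\varepsilon(\kappa_\mu+\kappa_\nu)$ in (b), for strongly log-concave marginals, are optimal for every $\varepsilon>0$ and $d\ge2$.*

**(d)** *Let $L=0$, and run (1.1) with $\varepsilon_t=1/(K(0)(1+t))$. Then the unregularized cost satisfies $J_0(\pi_t)-J_0^*=O(t^{-1}\log t)$.*

For $L>0$ we do not claim that the rate is optimal. We do not treat costs that violate (W3), or particle discretizations.

### 1.4 Zero temperature

Let $\gamma=\gamma_d$ be the standard Gaussian measure and $\varphi$ its density. Let $\|A\|_*$ be the sum of the singular values of a matrix $A$.

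**Theorem 3.** **(a)** *Let $\nu\in\mathcal S(\kappa,0)$ and let $T:\mathbb R^d\to\mathbb R^d$ be Lipschitz. For any coupling $(Y,Y')$ of $\nu$ with itself,*
$$\kappa\,\mathbb E[T(Y)\cdot(Y'-Y)]\le\int\big(\|\nabla T\|_*-\operatorname{tr}\nabla T\big)\,d\nu.\tag{1.4}$$
*In particular,*
$$\int\|\nabla T\|_*\,d\gamma\ \ge\ \sup_{\pi\in\Pi(T_\#\gamma,\gamma)}\int x\cdot y\,d\pi,\tag{1.5}$$
*with equality when $T$ is the gradient of a convex function.*

**(b)** *Let $x_1,\dots,x_q\in\mathbb R^d$ be distinct, with $q$ arbitrary, and let $a_i\in\mathbb R$. Let $\Omega_i^*$ be the cell on which $x_i\cdot y+a_i$ is the largest of these $q$ affine functions. Among all partitions into sets of locally finite perimeter with $\gamma(\Omega_i)=\gamma(\Omega^*_i)$, the power diagram $\Omega^*$ minimizes*
$$\operatorname{Per}(\Omega)=\sum_{i<j}|x_i-x_j|\int_{\partial^*\Omega_i\cap\partial^*\Omega_j}\varphi\,d\mathscr H^{d-1}.$$

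For equidistant $x_i$, part (b) is the Gaussian multi-bubble inequality [MN, Theorem 1.1]. We do not reprove the uniqueness statement of [MN]. A three-cell theorem with unequal weights appears in [Q, Theorem 5.8]. Part (a) is also the tool that handles $L>0$ in Theorem 1.

### 1.5 Method

We minimize the deficit in (1.3) over Gaussian spaces of *all* dimensions at once, and test a near-minimizer with two variations. The first is the Ornstein–Uhlenbeck flow, as in the Bakry–Émery method [BGL]. The second adds new Gaussian coordinates carrying a faint observation of $X$, as in the I-MMSE relation [GSV] and stochastic localization [E]. The two error terms have no evident sign separately, but they add up to a sum of squares.

## 2. Reduction to finitely many labels

Let $\mathcal X=\{1,\dots,q\}$ with all $\mu_i>0$, and let $\Delta$ be the probability simplex. A coupling is a map $p:\mathbb R^d\to\Delta$ with mean $\int p\,d\nu=\mu$, where $p_i(y)=\pi(X=i|Y=y)$.

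Call $p$ *regular* if every $\log p_i$ is Lipschitz. Call it *tame* if $p\in C_b^\infty$ and every $p_i$ is bounded away from zero. Tame maps are regular.

For Lipschitz costs $c_1,\dots,c_q$ and $r\in\Delta$, set
$$g_i^r(y)=\frac{r_ie^{-c_i(y)}}{\sum_jr_je^{-c_j(y)}},\qquad \mathfrak d[p](y)=\operatorname{Var}_{i\sim p(y)}\big(\nabla\log p_i(y)+\nabla c_i(y)\big).$$
For a finite absolutely continuous measure $w$, define
$$\mathcal H_w(p)=\inf_{r\in\Delta}\int H\big(p(y)\,|\,g^r(y)\big)\,w(dy),\qquad\mathcal D_w(p)=\int\mathfrak d[p]\,dw.$$
Then $\mathcal D_\nu=D_c$. The functional $F(p)=\int\sum_ip_i(\log p_i+c_i)\,d\nu$ differs from $F_c$ by a constant depending only on $\mu$. Let $F_*$ be its infimum over maps of mean $\mu$.

**Lemma 2.1.** *If $p$ has mean $\mu$, then $\mathcal H_\nu(p)=F(p)-F_*$. Any $g^r$ of mean $\mu$ attains $F_*$, and such a $g^r$ exists. Moreover $F_*=-\min_\Delta G$, where*
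$$G(r)=\int\log\sum_jr_je^{-c_j}\,d\nu-\sum_i\mu_i\log r_i.$$

*Proof.* We have $\int H(p|g^r)\,d\nu=F(p)+G(r)$. So if $g^r$ has mean $\mu$, it minimizes $F$, and $F_*=-G(r)$.

The function $G$ tends to $+\infty$ at $\partial\Delta$ and is homogeneous of degree zero. All its partial derivatives therefore vanish at a minimizer. This says exactly that $g^r$ has mean $\mu$. ∎

**Lemma 2.2.** *If $p^k\to p$ a.e. and the densities of $w_k$ converge a.e. to that of $w$, then $\mathcal H_w(p)\le\liminf\mathcal H_{w_k}(p^k)$.*

*Proof.* Choose almost optimal $r^k$ and pass to a convergent subsequence in $\Delta$. Apply joint lower semicontinuity of relative entropy and Fatou's lemma. ∎

**Lemma 2.3.** *Fix $\nu\in\mathcal S(\kappa,\omega)$, $L\ge0$ and $K>0$. Suppose $\mathcal H_\nu(p)\le\mathcal D_\nu(p)/(2K)$ for all $q$, all $L$-admissible costs on $q$ labels, and all tame $p$. Then (1.3) holds with constant $1/(2K)$ for every $\mu$, every $L$-admissible cost and every coupling.*

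*Proof.* First let $\mathcal X$ be finite and let $p$ have finite Fisher information. Since $\sum_i\nabla p_i=0$,
$$\mathfrak d[p]=\sum_i\frac{|\nabla p_i|^2}{p_i}+2\sum_i\nabla p_i\cdot\nabla c_i+\operatorname{Var}_{p}(\nabla c_i).$$
Let $e=(1/q,\dots,1/q)$. By dominated convergence, $\mathcal D_\nu((1-\delta)p+\delta e)\to\mathcal D_\nu(p)$ as $\delta\to0$.

If $p$ is bounded below, replace it by $\chi p+(1-\chi)e$ for a wide cutoff $\chi$, and mollify. This gives tame maps, uniformly bounded below, that converge to $p$ a.e. and in $W^{1,2}(\nu)$. The displayed formula shows that $\mathcal D_\nu$ converges. Lemmas 2.1 and 2.2 now give the finite case.

For general $\mathcal X$, take increasing finite partitions generating the Borel $\sigma$-field, and discard null cells. Let $X_k$ be the cell containing $X$, and let $\pi_k=\mathrm{Law}(X_k,Y)$. Let $c_k=-\xi_k\cdot y+b_k$ be the $\mu$-average of $c$ over each cell. It is $L$-admissible.

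The score of $\pi_k$ is $\mathbb E_\pi[s|X_k,Y]$, which tends to $s$ in $L^2(\pi)$. Martingale convergence also gives $\xi_k\to\xi$ in $L^2(\mu)$, and $(b_k,\nabla_yb_k)\to(b,\nabla_yb)$ almost everywhere for $\mu\otimes\nu$. Here $|b_k|\le L|y|$ and $|\nabla_yb_k|\le L$. The entropies converge by Jensen's inequality and Fatou's lemma.

Thus $D_{c_k}(\pi_k)\to D_c(\pi)$ and $F_{c_k}(\pi_k)\to F_c(\pi)$. The latter also holds for any competitor $\pi'$ of finite entropy. Now pass to the limit in $F_{c_k}(\pi_k)-F_{c_k}(\pi'_k)\le D_{c_k}(\pi_k)/(2K)$. ∎

## 3. The Gaussian case

**Proposition 3.1.** *For linear costs $c_i(y)=-\xi_i\cdot y$ and tame $p$, we have $\mathcal H_\gamma(p)\le\frac12\mathcal D_\gamma(p)$.*

*Proof.* Fix the mean $\mu$ and the vectors $\xi_i\in\mathbb R^d$, and let $\Lambda=\max_i|\xi_i|$. A *configuration* consists of

* a dimension $n\ge d$;
* a tame map $p:\mathbb R^n\to\Delta$ with $\int p\,d\gamma_n=\mu$;
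* a linear isometry $R:\mathbb R^d\to\mathbb R^n$.

Its costs are $c_i(y)=-R\xi_i\cdot y$. By the formula for $G$ in Lemma 2.1, $F_*$ is the same for all configurations.

Define pointwise
$$m=\sum_ip_i\xi_i,\qquad\bar\xi_i=\xi_i-m,\qquad s_i=\nabla\log p_i,$$
$$A=\sum_ip_is_is_i^{\top},\qquad N=\sum_ip_is_i\bar\xi_i^{\top}=(\nabla m)^\top,\qquad\Sigma=\sum_ip_i\bar\xi_i\bar\xi_i^{\top}.$$
With $|\cdot|$ the Hilbert–Schmidt norm, expanding the square gives the key identity
$$|A|^2-2|N|^2+|\Sigma|^2=\sum_{i,j}p_ip_j\big(s_i\cdot s_j-\bar\xi_i\cdot\bar\xi_j\big)^2\ \ge0.\tag{3.1}$$

All integrals below are against the standard Gaussian measure. Put
$$S=\int\sum_ip_i\log p_i,\qquad I=\int\operatorname{tr}A,\qquad M=\int\operatorname{tr}\Sigma,\qquad Q=\int Rm(y)\cdot y.$$
Integration by parts gives $Q=\int\sum_ip_i\,s_i\cdot R\bar\xi_i$. Hence
$$F=S-Q,\qquad D:=\mathcal D_{\gamma_n}(p)=I+M-2Q.$$

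Fix $\theta\in(0,1)$ and consider
$$\Phi=D-2\theta F=I+M-2\theta S-2(1-\theta)Q.$$
Since $S\le0$ and $|Q|\le\Lambda\sqrt d$, we have $\Phi\ge I-2\Lambda\sqrt d$. So the infimum $\Phi_*$ over all configurations is finite, and $I$ is bounded along minimizing sequences.

Define
$$E_1=(1-\theta)(I-Q)+\int\big(|A|^2-|N|^2\big),$$
$$E_2=(1-\theta)(M-Q)+\int\big(|\Sigma|^2-|N|^2\big).$$
By (3.1),
$$E_1+E_2\ge(1-\theta)D.\tag{3.2}$$

**Step 1: adding noise.** Let $P_t$ be the Ornstein–Uhlenbeck semigroup. Then $(n,P_tp,R)$ is a configuration. The standard entropy and Fisher information identities [BGL, §5.7], applied to each $p_i$, give
$$\dot S=-I,\qquad\dot I=-2I-2\int\sum_ip_i|\nabla^2\log p_i|^2.$$
Since $\sum_ip_i\nabla^2\log p_i=-A$, Jensen's inequality yields $\dot I\le-2I-2\int|A|^2$.

The map $m$ evolves as $P_tm$, and $M=\sum_i\mu_i|\xi_i|^2-\int|m|^2$. So $\dot M=2\int|N|^2$ and $\dot Q=-Q$. Altogether,
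$$\dot\Phi\le-2E_1.$$

Start from a configuration with $\Phi\le\Phi_*+1/k$. Move to a time that minimizes $\Phi(P_tp)+t/k$ over $t\ge0$. The right derivative of $\Phi$ there is at least $-1/k$. We obtain a sequence of configurations, indexed by $k$, with
$$\Phi\le\Phi_*+\frac1k,\qquad E_1\le\frac1{2k}.\tag{3.3}$$

**Step 2: adding an observation.** Let $h\in C_b^\infty(\mathbb R)$ be odd, with $\int h^2\,d\gamma_1=1$. Put
$$\alpha_1=\int h'^2\,d\gamma_1,\qquad\alpha_2=\int zh(z)\,d\gamma_1(z).$$
By truncating the identity function, we can make both numbers arbitrarily close to $1$.

For $z\in\mathbb R^d$, write $\mathbf h=(h(z_1),\dots,h(z_d))$. Given a configuration, define on $\mathbb R^{n+d}$
$$p_i^\delta(y,z)=p_i(y)\lambda_i(y,z),\qquad\lambda_i=1+\delta\,\mathbf h\cdot\bar\xi_i,\qquad R^\delta v=\big(\sqrt{1-\delta^2}\,Rv,\ \delta v\big).$$
We have $\sum_ip_i\lambda_i=1$ and $\int\lambda_i\,\gamma_d(dz)=1$. So this is again a configuration once $\delta$ is small, depending only on $h,\Lambda,d$. The constants in the $O(\cdot)$ terms below also depend only on these three quantities.

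The new conditional mean is $m^\delta=m+\delta\Sigma\mathbf h$. Therefore
$$M^\delta=M-\delta^2\int|\Sigma|^2,\qquad Q^\delta=\sqrt{1-\delta^2}\,Q+\delta^2\alpha_2M.$$
Next,
$$S^\delta=S+\int\sum_ip_i\lambda_i\log\lambda_i=S+\tfrac12\delta^2M+O(\delta^3).$$

The new scores are
$$\nabla_y\log p_i^\delta=s_i-\frac{\delta N\mathbf h}{\lambda_i},\qquad\nabla_z\log p_i^\delta=\frac{\delta\,(\nabla\mathbf h)\bar\xi_i}{\lambda_i}.$$
The cross term in $I^\delta$ vanishes because $\sum_ip_is_i=0$. Thus
$$\begin{aligned}I^\delta&=I+\delta^2\int\sum_i\frac{p_i}{\lambda_i}\Big(|N\mathbf h|^2+|(\nabla\mathbf h)\bar\xi_i|^2\Big)\\&=I+\delta^2\Big(\int|N|^2+\alpha_1M\Big)+O\big(\delta^3(1+I)\big),\end{aligned}$$
where we used $M\le\Lambda^2$ and $|N|^2\le\Lambda^2\operatorname{tr}A$. Collecting terms,
$$\Phi^\delta-\Phi=\delta^2\Big(-E_2+\big[(\alpha_1-1)-2(1-\theta)(\alpha_2-1)\big]M\Big)+O\big(\delta^3(1+I)\big).$$

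Along the sequence (3.3), the left side is at least $-1/k$ and $I$ is bounded. Let $k\to\infty$, then $\delta\to0$, then $\alpha_1,\alpha_2\to1$. We get $\limsup_kE_2\le0$. By (3.2) and (3.3), **$D\to0$ along this minimizing sequence.**

**Step 3: $D\to0$ implies $F\to F_*$, uniformly in the dimension.** After a rotation, $R$ is the inclusion of the first $d$ coordinates, which we denote by $y'$. Put
$$r_i(y)=\frac{p_i(y)e^{-\xi_i\cdot y'}}{\sum_jp_j(y)e^{-\xi_j\cdot y'}},\qquad\text{so that}\quad p(y)=g^{r(y)}(y).$$
Since $r_i\le e^{2\Lambda|y'|}p_i$,
$$|\nabla r|^2\le\sum_i\frac{|\nabla r_i|^2}{r_i}=\operatorname{Var}_{i\sim r}(s_i-R\xi_i)\le e^{2\Lambda|y'|}\,\mathfrak d[p].$$

The measure $e^{-2\Lambda|y'|}\gamma_n$ is $1$-strongly log-concave, so it satisfies the Poincaré inequality with constant $1$. Hence there is a constant $\bar r\in\Delta$ with
$$\int|r-\bar r|^2e^{-2\Lambda|y'|}\,d\gamma_n\le D.$$

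Along a subsequence of our configurations, $\bar r\to r^\infty$. The map $(r,y')\mapsto g^r(y')$ is uniformly continuous on compact sets, and $y'$ always has law $\gamma_d$. It follows that
$$\int|p-g^{r^\infty}|^2\,d\gamma_n\to0.$$
In particular $g^{r^\infty}$ has mean $\mu$, so $F(g^{r^\infty})=F_*$ by Lemma 2.1. Uniform continuity of $\sum_ip_i\log p_i$ on $\Delta$ handles $S$, and Cauchy–Schwarz handles $Q$. Thus $F\to F_*$.

We conclude that $\Phi_*=-2\theta F_*$. In other words, $D\ge2\theta(F-F_*)$ for every configuration. Let $\theta\uparrow1$. ∎

## 4. Log-concave marginals: Theorem 1 for $L=0$

Call a finite absolutely continuous measure $w$ on $\mathbb R^n$ *good* if $\mathcal H_w(p)\le\frac12\mathcal D_w(p)$ for all $q$, all linear costs and all regular $p$. By Proposition 3.1 and Lemma 2.3, every $\gamma_n$ is good.

Goodness is preserved by:

* multiplication by a positive constant;
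* taking a coordinate marginal, as one sees by using maps and costs that ignore the other coordinates;
* dominated a.e. convergence of densities, by Lemma 2.2 and the boundedness of $\mathfrak d[p]$.

**Lemma 4.1.** *If $w$ is good and $O$ is open and convex, then $\mathbf 1_Ow$ is good.*

*Proof.* Up to a null set, $O$ is a decreasing limit of finite intersections of half-spaces. So it suffices to treat $O=\{\ell<0\}$, with $\ell$ affine and nonconstant.

Given $p$ and $(\xi_i)$, add a label $0$ by setting
$$\sigma=(1+e^{-k\ell})^{-1},\qquad\hat p_0=\sigma,\qquad\hat p_i=(1-\sigma)p_i,\qquad\xi_0=k\nabla\ell.$$
The map $\hat p$ is regular. The vector $\nabla\log\hat p_i-\xi_i+k\sigma\nabla\ell$ equals $0$ for $i=0$, and equals $\nabla\log p_i-\xi_i$ for $i\ge1$. With $m=\sum_{i\ge1}p_i\xi_i$, the law of total variance gives
$$\mathfrak d[\hat p]=(1-\sigma)\,\mathfrak d[p]+\sigma(1-\sigma)|m|^2.$$

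The chain rule for relative entropy gives $\mathcal H_w(\hat p)\ge\mathcal H_{(1-\sigma)w}(p)$. Hence
$$\mathcal H_{(1-\sigma)w}(p)\le\tfrac12\mathcal D_{(1-\sigma)w}(p)+\tfrac12\int\sigma(1-\sigma)|m|^2\,dw.$$
As $k\to\infty$, we have $1-\sigma\to\mathbf 1_{\{\ell<0\}}$ a.e., while $m$ is fixed and bounded. Apply Lemma 2.2. ∎

We now use the standard representation of a log-concave density as a limit of marginals of convex sets. Let $W:\mathbb R^d\to\mathbb R$ be convex. The set
$$O=\{(y,z)\in\mathbb R^{d+k}:|z|<\delta(1-W(y)/k)\}$$
is open and convex. So the $y$-marginal of $\mathbf 1_O\gamma_{d+k}/\gamma_k(|z|<\delta)$ is good.

Its density with respect to $\gamma_d$ is at most $e^{\delta^2/2}(1-W/k)_+^k\le e^{\delta^2/2}e^{-W}$. It converges to $(1-W/k)_+^k$ as $\delta\to0$. Letting $k\to\infty$ shows that $e^{-W}\gamma_d$ is good.

Now let $\nu\in\mathcal S(\kappa,\omega)$ and $w=e^{-V_0}dy$. Rescaling $y$ by $\sqrt\kappa$ gives $\mathcal H_w\le\mathcal D_w/(2\kappa)$. Both integrands are nonnegative and $e^{-\omega}w\le\nu\le w$. As in the Holley–Stroock argument [HS], this gives
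$$\mathcal H_\nu\le\mathcal H_w,\qquad\mathcal D_w\le e^\omega\mathcal D_\nu.\tag{4.1}$$
Lemma 2.3 now proves (1.3) for $L=0$.

**Optimality.** Let $\nu=N(0,\kappa^{-1}\mathrm{Id})$. Integration by parts gives $\mathbb E[s\cdot\xi]=\kappa\,\mathbb E[\xi\cdot Y]$, so
$$D_c-2\kappa F_c=\mathbb E|s|^2+\mathbb E\operatorname{Var}(\xi|Y)-2\kappa H(\pi|\mu\otimes\nu).$$
The right side is invariant under orthogonal transformations of $Y$. At the minimizer of $F_c$, both sides of (1.3) vanish. Hence every orthogonal image of the minimizer gives equality in (1.3). For nonconstant $\xi$, the image under $Y\mapsto-Y$ is not the minimizer, so both sides are then positive. ∎

## 5. Proof of Theorem 3

We use a standard *block approximation*. Given $Y'\sim\nu$ and a partition of $\mathbb R^d$ into $k$ cells, draw $Y''$ afresh from $\nu$ conditioned on the cell containing $Y'$. Then $Y''\sim\nu$, and its mutual information with the original random variables is at most $\log k$. Moreover, $\mathbb E|Y''-Y'|^2$ can be made arbitrarily small.

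**(a)** By cutoff and mollification we may assume $T\in C_c^\infty$. Write $A=\nabla T$ and $\Gamma=(AA^\top+\eta^2\mathrm{Id})^{1/2}$, with $\eta>0$. Let $Z$ be a standard Gaussian vector independent of $(Y,Y',Y'')$. For $\tau>0$ set
$$X=T(Y)+\sqrt\tau\,\Gamma(Y)^{1/2}Z,\qquad c(x,y)=-x\cdot y/\tau,\qquad\pi=\mathrm{Law}(X,Y).$$

Differentiating the Gaussian density of $X$ given $Y=y$ gives
$$s=\tau^{-1/2}A^\top\Gamma^{-1/2}Z+O(1+|Z|^2),$$
where the error is uniform in $\tau$ and $y$. Therefore
$$\begin{aligned}\lim_{\tau\to0}\tau D_c(\pi)&=\int\big|A^\top\Gamma^{-1/2}-\Gamma^{1/2}\big|^2d\nu\\&=\int\big(\operatorname{tr}(\Gamma^{-1}AA^\top)-2\operatorname{tr}A+\operatorname{tr}\Gamma\big)d\nu\le2\int(\operatorname{tr}\Gamma-\operatorname{tr}A)\,d\nu.\end{aligned}$$

On the other hand,
$$\tau F_c(\pi)\ge-\mathbb E[T(Y)\cdot Y],\qquad\tau F_c(\mathrm{Law}(X,Y''))\le\tau\log k-\mathbb E[T(Y)\cdot Y''].$$
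Apply the case $L=\omega=0$ of Theorem 1 and let $\tau\to0$:
$$\kappa\,\mathbb E[T(Y)\cdot(Y''-Y)]\le\int(\operatorname{tr}\Gamma-\operatorname{tr}A)\,d\nu.$$
Letting $\eta\to0$ and $Y''\to Y'$ in $L^2$ proves (1.4).

For $\nu=\gamma$ we have $\int\operatorname{tr}\nabla T\,d\gamma=\mathbb E[T(Y)\cdot Y]$. Every coupling of $T_\#\gamma$ and $\gamma$ is the law of some $(T(Y),Y')$, so (1.5) follows. If $T$ is the gradient of a convex function, then $\|\nabla T\|_*=\operatorname{tr}\nabla T$, and $Y'=Y$ gives equality.

**(b)** Assume $\operatorname{Per}(\Omega)<\infty$, and let $T=\sum_ix_i\mathbf 1_{\Omega_i}$. Its distributional derivative is
$$\nabla T=\sum_{i<j}(x_j-x_i)\,n_{ij}^\top\;\mathscr H^{d-1}|_{\partial^*\Omega_i\cap\partial^*\Omega_j},$$
where $n_{ij}$ is the unit normal pointing from $\Omega_i$ to $\Omega_j$.

Let $k_t(y,z)$ be the Ornstein–Uhlenbeck transition density. The map $P_tT$ is Lipschitz, and $\nabla P_tT(y)=e^{-t}\int k_t(y,z)\,\nabla T(dz)$. Since $\int k_t(y,z)\,\gamma(dy)=\varphi(z)$, we get
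$$\int\|\nabla P_tT\|_*\,d\gamma\le\operatorname{Per}(\Omega).$$

Apply (1.5) to $P_tT$ and let $t\to0$, so that $P_tT\to T$ in $L^2(\gamma)$. The map $T^*=\sum_ix_i\mathbf 1_{\Omega_i^*}$ has the same law as $T$. Hence
$$\operatorname{Per}(\Omega)\ge\int T^*(y)\cdot y\,d\gamma=\operatorname{Per}(\Omega^*).$$
The last equality is the divergence theorem, since $n_{ij}=(x_j-x_i)/|x_j-x_i|$ for a power diagram. ∎

## 6. Nonlinear costs: Theorem 1 for $L>0$

By (4.1) and Lemma 2.3, we may assume that $\omega=0$, that there are finitely many labels, and that $p$ is regular. Put $\eta=\kappa/4$.

We use the above-tangent inequality for entropy ([CE]; [AGS, §10.1.1 and Theorem 10.4.9]). Let $\rho,\rho'\in\mathcal P_2$, suppose $s=\nabla\log(d\rho/d\nu)\in L^2(\rho)$, and let $(Y,Y')$ be a $W_2$-optimal coupling of $\rho$ and $\rho'$. Then
$$H(\rho'|\nu)\ge H(\rho|\nu)+\mathbb E[s(Y)\cdot(Y'-Y)]+\tfrac\kappa2\mathbb E|Y'-Y|^2.\tag{6.1}$$

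**Step 1: costs with small Hessian.** Suppose each $\nabla c_i$ is bounded and $\eta$-Lipschitz. Set
$$m=-\sum_ip_i\nabla c_i,\qquad\zeta_i=-\nabla c_i-m,\qquad u_i=s_i-\zeta_i,\qquad T(y)=m(y)+\eta y.$$
Then $\mathfrak d[p]=\sum_ip_i|u_i|^2$. The map $T$ is Lipschitz, and
$$\nabla T=\sum_ip_i\,\zeta_is_i^\top+\Big(\eta\,\mathrm{Id}-\sum_ip_i\nabla^2c_i\Big).$$

The function $\Psi(A)=\|A\|_*-\operatorname{tr}A$ is sublinear and vanishes on positive semidefinite matrices. It also satisfies $\Psi(\zeta s^\top)=|\zeta||s|-\zeta\cdot s\le\frac12|s-\zeta|^2$. Hence
$$\Psi(\nabla T)\le\tfrac12\mathfrak d[p].\tag{6.2}$$

Let $(X,Y)$ have the law described by $p$, and let $(X,Y')$ have the minimizing law. Couple $Y$ and $Y'$ optimally given $X$, and put $Z=Y'-Y$. Since $Y$ and $Y'$ both have law $\nu$, we have $\mathbb E[Y\cdot Z]=-\frac12\mathbb E|Z|^2$. By (6.1) and Taylor's formula for $c_i$,
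$$\begin{aligned}F(p)-F_*&\le\mathbb E\big[(m(Y)-u_X(Y))\cdot Z\big]-\tfrac{\kappa-\eta}2\mathbb E|Z|^2\\&=\mathbb E[T(Y)\cdot Z]-\mathbb E[u_X(Y)\cdot Z]-\tfrac\kappa4\mathbb E|Z|^2.\end{aligned}$$
By (1.4) and (6.2), the first term is at most $\mathcal D_\nu(p)/(2\kappa)$. The other two sum to at most $\mathcal D_\nu(p)/\kappa$. Thus
$$\mathcal H_\nu(p)\le\frac3{2\kappa}\mathcal D_\nu(p).$$

**Step 2: admissible costs.** Let $c_i=-\xi_i\cdot y+b_i$, with $b_i$ $L$-Lipschitz. The Lasry–Lions regularization [LL]
$$\tilde b_i(y)=\sup_z\inf_v\Big\{b_i(v)+\tfrac\eta4|z-v|^2-\tfrac\eta2|y-z|^2\Big\}$$
is $L$-Lipschitz and has an $\eta$-Lipschitz gradient. Taking $v=y$ for one bound and $z=y$ for the other gives
$$0\le e_i:=b_i-\tilde b_i\le\beta:=L^2/\eta.$$

Put $\tilde c_i=c_i-e_i$ and $\tilde p_i=p_ie^{e_i}/\sum_jp_je^{e_j}$, and mark the corresponding objects with a tilde. Then $\tilde p$ is regular and $e^{-\beta}\le\tilde p_i/p_i\le e^\beta$.

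The vectors $\nabla(\log\tilde p_i+\tilde c_i)$ and $\nabla(\log p_i+c_i)$ differ by a term independent of $i$. Therefore $\tilde{\mathfrak d}[\tilde p]\le e^\beta\,\mathfrak d[p]$.

Similarly, $\tilde g_i^r/\tilde p_i$ and $g^r_i/p_i$ differ by a factor independent of $i$. With $\phi(a)=a-1-\log a\ge0$, we have
$$H(p|g)=\inf_{t>0}\sum_ip_i\,\phi(tg_i/p_i).$$
It follows that $H(p|g^r)\le e^\beta H(\tilde p|\tilde g^r)$.

Step 1, applied to $(\tilde c,\tilde p)$, now gives $\mathcal H_\nu(p)\le\frac3{2\kappa}e^{2\beta}\mathcal D_\nu(p)$. Since $2\beta=8L^2/\kappa$, Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

### 7.1 Static estimates

By (W2) and (W3), for a fixed $x_0\in\mathcal X$,
$$|\hat c(x,y,\rho)|\le C\Big(1+d_{\mathcal X}(x,x_0)+\int|z|\,\rho(dz)\Big).\tag{7.1}$$
Let $\mathsf d(\pi,\pi')^2=\int W_2^2(\pi_x,\pi'_x)\,d\mu$. This distance dominates the adapted Wasserstein distance. By (W1) and (7.1), $J_0$ is convex, bounded and $\mathsf d$-Lipschitz on $\Pi(\mu,\nu)$.

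Leaving the common mass of $\pi_x$ and $\pi'_x$ in place gives the first inequality below. Cauchy–Schwarz and the bound of squared Hellinger distance by entropy give the second:
$$\mathsf d(\pi,\pi')^2\le2\int|y|^2\,d|\pi-\pi'|\le4\Big(H(\pi|\pi')\int|y|^4d\nu\Big)^{1/2}.\tag{7.2}$$

For $\pi^\lambda=\lambda\pi+(1-\lambda)\pi'$, convexity of $J_0$ and the mixture identity for entropy give
$$J_\varepsilon^*\le J_\varepsilon(\pi^\lambda)\le\lambda J_\varepsilon(\pi)+(1-\lambda)J_\varepsilon(\pi')-\varepsilon\lambda H(\pi|\pi^\lambda).$$
With $\lambda=\frac12$, Pinsker's inequality shows that minimizing sequences are Cauchy in total variation. Their limit is the unique minimizer $\pi^*$. Taking $\pi'=\pi^*$, dividing by $\lambda$ and letting $\lambda\to0$ gives
$$\varepsilon H(\pi|\pi^*)\le J_\varepsilon(\pi)-J^*_\varepsilon.\tag{7.3}$$

### 7.2 Dissipation, and parts (a) and (d)

We use two standard facts about weakly continuous curves $(\rho_t)_{t\le T}$ of probability measures with $\rho_0\in\mathcal P_2$.

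* **[BKRS, Theorem 7.4.1].** Suppose $\partial_t\rho=\Delta\rho-\operatorname{div}(a\rho)$ with $a\in L^2(\rho_t\,dt)$, and $\rho_0$ has finite entropy with respect to Lebesgue measure. Then $\rho_t\in W^{1,1}$ for a.e. $t$, and $\nabla\rho_t/\rho_t\in L^2(\rho_t\,dt)$.
* **[AGS, Corollary 2.4.10, §10.1.2, Theorem 10.4.9].** Suppose $\nabla^2V$ is bounded below and $\partial_t\rho+\operatorname{div}(v\rho)=0$. Suppose both $v_t$ and $s_t=\nabla\log(d\rho_t/d\nu)$ lie in $L^2(\rho_t\,dt)$. Then $H(\rho_t|\nu)$ is absolutely continuous, with derivative $\int s_t\cdot v_t\,d\rho_t$.

Allow $\varepsilon=\varepsilon_t$ to be positive, $C^1$ and nonincreasing. Let $\beta_t=\hat c-\mathbb E[\hat c|Y_t]$ be the centered force in (1.1). By (7.1), $\sup_t\mathbb E|\beta_t|^2<\infty$.

For $\mu$-a.e. $x$, the curve $\rho_t=(\pi_t)_x$ solves a Fokker–Planck equation with square-integrable drift $-\beta_t(x,\cdot)-\varepsilon_t\nabla V$. Its initial entropy is finite, since $H(\rho_0|\nu)<\infty$ and $V$ is bounded below. After a time change, the first fact gives $s_t\in L^2(\rho_t\,dt)$. The second fact then applies with
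$$v_t=-(\beta_t+\varepsilon_ts_t).$$

The resulting entropy identity and Young's inequality give
$$\int_0^T\varepsilon_t\int|s_t|^2\,d\rho_t\,dt\le2H(\rho_0|\nu)+\int_0^T\varepsilon_t^{-1}\int|\beta_t|^2\,d\rho_t\,dt.$$
The right side is $\mu$-integrable in $x$, which justifies the integrations over $x$ below.

For $t<t'$, apply (W1) in both directions and use the continuity equation:
$$\int_t^{t'}\!\!\int\hat c(x,y,\rho_t)\cdot v_r\,d\rho_r\,dr\le\mathcal C(x,\rho_{t'})-\mathcal C(x,\rho_t)\le\int_t^{t'}\!\!\int\hat c(x,y,\rho_{t'})\cdot v_r\,d\rho_r\,dr.$$
By (W2) and the $W_2$-continuity of $\rho_t$, the function $\mathcal C(x,\rho_t)$ is absolutely continuous, with derivative $\int\hat c(x,y,\rho_t)\cdot v_t\,d\rho_t$.

Define the linearized cost
$$c_t(x,y)=\varepsilon_t^{-1}\big[c(x,y,(\pi_t)_x)-c(x,0,(\pi_t)_x)\big].$$
It is $(L/\varepsilon_t)$-admissible by (W3) and (7.1). Integrating over $x$ and using $\mathbb E[v_t|Y_t]=0$, we obtain for a.e. $t$
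$$\frac d{dt}J_{\varepsilon_t}(\pi_t)=-\mathbb E|v_t|^2+\dot\varepsilon_tH(\pi_t|\mu\otimes\nu)\le-\varepsilon_t^2D_{c_t}(\pi_t).$$

By (W1), $J_{\varepsilon_t}(\pi_t)-J_{\varepsilon_t}^*\le\varepsilon_t\big(F_{c_t}(\pi_t)-\inf F_{c_t}\big)$. Theorem 1 therefore yields
$$\frac d{dt}J_{\varepsilon_t}(\pi_t)\le-2\varepsilon_tK(L/\varepsilon_t)\big(J_{\varepsilon_t}(\pi_t)-J^*_{\varepsilon_t}\big).\tag{7.4}$$
For constant $\varepsilon$, Grönwall's lemma together with (7.2) and (7.3) proves **(a)**.

For **(d)**, apply the block approximation of Section 5 to the second coordinate of any coupling. Use cubes of side $\varepsilon$ covering the ball of radius $1/\varepsilon$, and one exterior cell. Since $\nu$ has a fourth moment, this moves the coupling by $O(\varepsilon)$ in $\mathsf d$. The new coupling has entropy $O(\log(2+1/\varepsilon))$. Hence
$$J_\varepsilon^*-J_0^*\le C\varepsilon\log(2+1/\varepsilon).$$
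With $e(t)=J_{\varepsilon_t}(\pi_t)-J_0^*$, inequality (7.4) gives
$$\frac d{dt}\big[(1+t)^2e(t)\big]\le C\log(2+t).$$
Integrating and using $J_0\le J_{\varepsilon_t}$ proves (d).

### 7.3 Part (b)

With $R=\log(d\pi/d\pi^*)$, the projected Fisher information of [CLP] is
$$\bar I(\pi|\pi^*)=\mathbb E_\pi\operatorname{Var}(\nabla_xR|X)+\mathbb E_\pi\operatorname{Var}(\nabla_yR|Y).$$
Their entropy dissipation inequality [CLP, §1.2] shows the following. If $H(\cdot|\pi^*)\le(\varepsilon/r)\,\bar I(\cdot|\pi^*)$ on $\Pi(\mu,\nu)$, then $H(\pi_t|\pi^*)\le e^{-rt}H(\pi_0|\pi^*)$ along (1.2).

Take $c=-x\cdot y/\varepsilon$, so that $F_c(\pi)-\inf F_c=H(\pi|\pi^*)$. The score of $\pi^*$ is $(x-\mathbb E_{\pi^*}[X|Y=y])/\varepsilon$, which is square-integrable under every coupling. So when $\bar I$ is finite, its second term equals $D_c(\pi)$. By Theorem 1, this term is at least $2K_\nu H(\pi|\pi^*)$.

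Exchanging $x$ and $y$ bounds the first term below by $2K_\mu H(\pi|\pi^*)$. Hence we may take $r=2\varepsilon(K_\mu+K_\nu)$.

### 7.4 Part (c)

Let $\nu=N(0,\kappa^{-1}\mathrm{Id})$ and $\mathcal C(x,\rho)=-x\cdot\int y\,d\rho$. Consider
$$\mathsf A_t=\mathbb E[XY_t^\top-Y_tX^\top].$$
The matrix $\mathbb E[X(X-\mathbb E[X|Y_t])^\top]$ is symmetric. So (1.1) gives exactly
$$\mathsf A_t=e^{-\kappa\varepsilon t}\mathsf A_0.$$
By (a), the corresponding matrix for $\pi^*$ is zero. Hence $|\mathsf A_t|^2\le4\,\mathbb E|X|^2\,\mathsf d(\pi_t,\pi^*)^2$.

The conditional laws of the minimizer are $\pi_x^*\propto e^{x\cdot y/\varepsilon-\psi(y)}\nu$. Here $\psi$ is a log-Laplace transform, hence convex. Talagrand's inequality therefore gives $\mathsf d(\pi_t,\pi^*)^2\le\frac2\kappa H(\pi_t|\pi^*)$, and so
$$H(\pi_t|\pi^*)\ge\frac{\kappa\,|\mathsf A_0|^2}{8\,\mathbb E|X|^2}\,e^{-2\kappa\varepsilon t}.$$
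For $d\ge2$ we can choose $\mathsf A_0\ne0$, for example with a nondegenerate Gaussian coupling whose cross-covariance is not symmetric.

For (1.2) with marginals $N(0,\kappa_\mu^{-1}\mathrm{Id})$ and $N(0,\kappa_\nu^{-1}\mathrm{Id})$, the same computation gives $\mathsf A_t=e^{-\varepsilon(\kappa_\mu+\kappa_\nu)t}\mathsf A_0$. The matching lower bound follows in the same way. ∎

### 7.5 Asymptotically log-concave marginals

It remains to check that the convexity-profile condition of [CLP] falls within our classes.

**Lemma 7.1.** *Let $V\in C^1$, $\alpha>0$ and $\ell,R\ge0$. Suppose*
$$\langle\nabla V(y)-\nabla V(y'),y-y'\rangle\ge\big(\alpha-\ell\,\mathbf 1_{\{|y-y'|\le R\}}\big)|y-y'|^2\qquad\text{for all }y,y'.$$
*Then $\nu\in\mathcal S(\kappa,\ell R^2/4)$ for every $\kappa\in(0,\alpha)$.*

*Proof.* The function $W=V-\frac\kappa2|y|^2$ is superlinear. So at each $y$ its convex envelope has a representation $W^{**}(y)=\sum_jt_jW(y_j)$, where $y=\sum_jt_jy_j$ is a finite convex combination with $t_j>0$.

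A supporting affine function of $W^{**}$ at $y$ touches $W$ from below at every $y_j$. So the gradients $\nabla W(y_j)$ coincide. Since $\kappa<\alpha$, this forces $|y_j-y_k|\le R$ for all $j,k$.

The function $W+\frac\ell2|y|^2$ is convex, so
$$0\le W(y)-W^{**}(y)\le\frac\ell2\sum_jt_j|y_j-y|^2=\frac\ell4\sum_{j,k}t_jt_k|y_j-y_k|^2\le\frac{\ell R^2}4.$$
Take $V_0=W^{**}+\frac\kappa2|y|^2$. ∎

Thus (1.2) converges exponentially for every $\varepsilon>0$ as soon as *one* marginal is asymptotically log-concave, at rate at least $2\varepsilon\alpha e^{-\ell R^2/4}$.

## References

* **[AGS]** L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
* **[BGL]** D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
* **[BKRS]** V. Bogachev, N. Krylov, M. Röckner, S. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, AMS, 2015.
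* **[CE]** D. Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, *Arch. Ration. Mech. Anal.* 161 (2002).
* **[CLP]** G. Conforti, D. Lacker, S. Pal, Projected Langevin dynamics and a gradient flow for entropic optimal transport, arXiv:2309.08598.
* **[E]** R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* 23 (2013).
* **[FSZ]** Q. Feng, N. Sauldubois, X. Zhang, Initialization stability and convergence of projected Langevin dynamics, arXiv:2610.35369.
* **[GSV]** D. Guo, S. Shamai, S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inform. Theory* 51 (2005).
* **[HS]** R. Holley, D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, *J. Stat. Phys.* 46 (1987).
* **[LL]** J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, *Israel J. Math.* 55 (1986).
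* **[MN]** E. Milman, J. Neeman, The Gaussian double-bubble and multi-bubble conjectures, *Ann. of Math.* 195 (2022).
* **[Q]** Z. Qin, Sectional curvature and the rigidity of Perelman's width, arXiv:2611.36711.
* **[SZ]** N. Sauldubois, X. Zhang, Projected McKean–Vlasov dynamics for entropic weak optimal transport, arXiv:2605.30560.
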